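\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}

\title{Linearly many almost equal summands in the Waring--Goldbach problem, via the arithmetic Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known methods for solving $n=p_1^k+\dots+p_s^k$ in primes $p_i\in[x-x^\theta,x+x^\theta]$, where $x=(n/s)^{1/k}$, need about $k^2$ summands. We show that the arithmetic Kakeya conjecture implies that $O(k)$ summands are enough for every $\theta>0.525$. This is the correct order of magnitude. For instance, $8k-1$ summands are then enough when $k\geq5$ and $\theta>0.55$. Unconditionally, we prove that the same number of summands is enough if in $4k-2$ of them $p^k$ is replaced by $p^{k-1}q$, with $p$ and $q$ primes from the same interval.
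\end{abstract}

\section{Introduction}

Fix $k\geq2$. For a prime $p$ with $p^\tau\,\|\,k$, put $\gamma(p)=\tau+2$ if $p=2$ and $k$ is even, and $\gamma(p)=\tau+1$ otherwise. Let $R_k$ be the product of the $p^{\gamma(p)}$ with $(p-1)\mid k$. The Waring--Goldbach problem asks for which $s$ all large $n\equiv s\pmod{R_k}$ have a representation
\begin{equation}\label{eq_main}
n=p_1^k+\dots+p_s^k
\end{equation}
in primes. Hua \cite{hua} proved that $s>2^k$ is enough, and Kumchev and Wooley \cite{kw} need $(4k-2)\log k+O(k)$ summands. For sums of powers of integers, Chow and Dietmann \cite{cd} have recently shown that $O(k)$ summands are enough; see also Davidson \cite{davidson}. Their argument removes small prime factors from the variables, so it does not apply to \eqref{eq_main}.

In the problem with almost equal summands one also asks that $|p_i-x|\leq x^\theta$, where $x=(n/s)^{1/k}$. Let $\theta_{k,s}$ be the infimum of the exponents $\theta$ for which this can be achieved for all large $n\equiv s\pmod{R_k}$. The exponent has been lowered by Wei and Wooley \cite{ww}, Huang \cite{huang}, Kumchev and Liu \cite{kl}, Matom\"aki and Shao \cite{ms}, and Salmensuu \cite{sal}. Salmensuu proved that $\theta_{k,s}\leq0.55$ for $k\geq4$ and $s>k^2+k$. For large $k$ and the same $s$ he reached the exponent $0.525$ of Baker, Harman and Pintz \cite{bhp}. Further progress on $\theta$ therefore depends on primes in short intervals.

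The number of summands is much less well understood. All these results need at least about $k^2$ of them, because diminishing ranges are not available and one has to rely on Vinogradov's mean value theorem \cite{bdg,daemen}. Salmensuu \cite[Remark 1]{sal} asked whether this can be improved. Counting only forces
\begin{equation}\label{eq_lower}
s\geq (k-1+\theta)/\theta .
\end{equation}
Indeed, the integers in $[sx^k,sx^k+x^{k-1+\theta}]$ must all be represented by the same $O(x^\theta)$ primes.

We show that \eqref{eq_lower} has the right order of magnitude if one accepts the following conjecture, which involves neither primes nor powers.

\begin{Conjecture}[Arithmetic Kakeya conjecture]\label{conj}
For every $\epsilon>0$ there are $T\in\N$ and $c>0$ with the following property. If $A$ and $D$ are finite sets of integers, and $A$ contains a translate of $\{d,2d,\dots,Td\}$ for every $d\in D$, then $|A|\geq c|D|^{1-\epsilon}$.
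\end{Conjecture}

The conjecture goes back to Katz and Tao \cite{kt}, whose work gives it with $0.59$ in place of $1-\epsilon$. Green and Ruzsa \cite{gr} discuss this formulation and several equivalent ones.

Our assumption on the primes is the one made in \cite{sal}. We call a pair $(\theta,\alpha^-)$ with $\theta\in(1/2,1)$ and $\alpha^->0$ \emph{admissible} if there is $\epsilon_0>0$ such that
\begin{equation}\label{eq_primes}
|\{p\in I: p\equiv c \ (\mathrm{mod}\ d)\}|\geq\frac{\alpha^-|I|}{\phi(d)\log x}
\end{equation}
for all large $x$, all intervals $I\subset[x,x+x^{\theta+\epsilon_0}]$ with $|I|\geq x^{\theta-\epsilon_0}$, and all coprime $c,d$ with $d\leq\log x$.

\begin{Theorem}\label{thm_main}
Assume Conjecture \ref{conj}. Let $k\geq2$, let $(\theta,\alpha^-)$ be admissible, and let $s$ be an integer with
\begin{equation}\label{eq_s}
s>4k-2+\max\Big(4k,\ \frac{2}{\alpha^-(2\theta-1)},\ \frac{k+2}{\alpha^-\theta}\Big).
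\end{equation}
Then every sufficiently large $n\equiv s\pmod{R_k}$ has a representation \eqref{eq_main} in primes from $[x-x^\theta,x+x^\theta]$, where $x=(n/s)^{1/k}$.
\end{Theorem}

As recorded in \cite{sal}, it follows from \cite[Theorems 10.3 and 10.8]{harman} that $(\theta,0.99)$ is admissible for $\theta>0.55$ and that $(\theta,0.09)$ is admissible for $\theta>0.525$. Conjecture \ref{conj} therefore implies
\begin{align*}
\theta_{k,s}&\leq0.55&&\text{for } k\geq5\text{ and } s\geq8k-1,\\
\theta_{k,s}&\leq0.525&&\text{for } k\geq19\text{ and } s\geq26k+41.
\end{align*}

Theorem \ref{thm_main} is conditional, and we have not been able to solve \eqref{eq_main} in $o(k^2)$ almost equal primes without a hypothesis. What we can prove unconditionally is the following approximation.

\begin{Theorem}\label{thm_uncond}
Let $k\geq2$, let $(\theta,\alpha^-)$ be admissible, and let $s$ satisfy \eqref{eq_s}. Then every sufficiently large $n\equiv s\pmod{R_k}$ can be written as
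\[
n=\sum_{i=1}^{4k-2}p_i^{k-1}q_i+\sum_{i=4k-1}^{s}p_i^k ,
\]
where all the $p_i$ and $q_i$ are primes in $[x-x^\theta,x+x^\theta]$ and $x=(n/s)^{1/k}$.
\end{Theorem}

\section{Outline}

The term $k^2+k$ in \cite{sal} comes from a restriction estimate over the whole circle. We need such an estimate only where the exponential sums are within a small power of their trivial bound, and there an exponent slightly above $4k$ will do. The rest of the circle is handled by two summands taken from an arbitrary set that is almost dense. In Section \ref{sec_transference} we combine this with the transference argument of \cite{mms,sal} to prove the next lemma, which is unconditional.

\begin{Lemma}\label{lem_transference}
Let $k\geq2$, let $(\theta,\alpha^-)$ be admissible, and let $t$ be an integer exceeding the maximum in \eqref{eq_s}. There is $\rho>0$ such that the following holds for all large $x$. Let $\cS\subset\Z$ satisfy $|\cS|\geq x^{k-1+\theta-\rho}$, and let $n$ be an integer such that
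\[
n-u-v\equiv t\pmod{R_k}\qquad\text{and}\qquad 0\leq tx^k-(n-u-v)\leq\tfrac k3x^{k-1+\theta}
\]
for all $u,v\in\cS$. Then $n=u+v+p_1^k+\dots+p_t^k$ for some $u,v\in\cS$ and some primes $p_i\in[x-x^\theta,x+x^\theta]$.
\end{Lemma}

It remains to build $\cS$ from few primes. Throughout the paper we put
\begin{equation}\label{eq_def}
r=2k-1,\qquad H=\frac{x^\theta}{8r},\qquad \cP=\{p\text{ prime}:x\leq p\leq x+H\}.
\end{equation}

\begin{Lemma}\label{lem_many}
Assume Conjecture \ref{conj}, and let $(\theta,\alpha^-)$ be admissible. For every $\epsilon>0$ and all large $x$, at least $x^{k-1+\theta-\epsilon}$ integers are of the form $p_1^k+\dots+p_r^k$ with all $p_i\in\cP$.
\end{Lemma}

The proof is modelled on the fact that the image of a polynomial map has dimension at least the rank of its derivative at any one point. For sums of powers this is the idea behind Terracini's lemma. Let $F(X)=X_1^k+\dots+X_r^k$. The quotient $(F(\ba+l\by)-F(\ba))/l$ is a polynomial in $l$, and its value at $l=0$ is $\nabla F(\ba)\cdot\by$. In Section \ref{sec_kakeya} we deduce from Conjecture \ref{conj} that, as $\by$ varies, the quotient takes almost as many values for some bounded $l\geq1$ as it does for $l=0$. In Section \ref{sec_primes} we use the Green--Tao theorem to make the coordinates of all the points $\ba+l\by$ prime. In Section \ref{sec_linear} we find one point $\ba$ at which the linear form $\nabla F(\ba)\cdot\by$ takes nearly as many values as its size allows. These steps are put together in Section \ref{sec_proof}.

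\medskip
\noindent\textbf{Remark 1.} The conclusion of Lemma \ref{lem_many} forces $r\theta\geq k-1+\theta$. So $r=2k-1$ cannot be lowered when $\theta$ is close to $1/2$.

\medskip
\noindent\textbf{Remark 2.} For given $k$, $\theta$, $\alpha^-$ and $s$, the proof of Theorem \ref{thm_main} uses Conjecture \ref{conj} for a single value of $\epsilon$. That value is far smaller than what is known.

\section{Notation}

We write $[N]=\{1,\dots,N\}$, $\T=\R/\Z$ and $e(\alpha)=e^{2\pi i\alpha}$. The distance from $\alpha$ to the nearest integer is $\|\alpha\|$, and $\E$ denotes an average. For finitely supported functions on $\Z$ we put
\[
\widehat f(\alpha)=\sum_nf(n)e(-n\alpha),\qquad f*g(n)=\sum_{a+b=n}f(a)g(b).
\]
Implied constants may depend on $k,\theta,\alpha^-,s,t,\epsilon$ and on the fixed data of the lemma at hand. They do not depend on the parameters $\eta$ and $\eta'$ of Section \ref{sec_transference}. The number $x$ is large in terms of all fixed parameters, including these two.

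\section{Transference principle}\label{sec_transference}

In this section we prove Lemma \ref{lem_transference}, and $k,\theta,\alpha^-,t$ are as in that lemma. In particular $t\geq4k+1\geq9$.

\subsection{Known results}

Let $\eta\in(0,1)$. We use the construction of \cite[Sections 5.1 and 5.3]{sal}, with $t$ as the number of summands. It provides a modulus $W\leq\log x$, depending on $\eta$ and $x$, and the integers
\[
m=\Big\lfloor\frac{(x-x^\theta/t)^k}{W}\Big\rfloor,\qquad
N=\Big\lfloor\frac{(x+x^\theta-W)^k-(x-x^\theta/t)^k}{W}\Big\rfloor .
\]
Thus
\begin{equation}\label{eq_sizes}
Wm=x^k-\Big(\frac1t+o(1)\Big)kx^{k-1+\theta},\qquad WN=\Big(1+\frac1t+o(1)\Big)kx^{k-1+\theta}.
\end{equation}
In this section $b,b_1,\dots,b_t$ denote elements of $[W]$ that are $k$th powers of units modulo $W$. For each $b$ the construction gives functions $0\leq f_b\leq\nu_b$ on $[N]$. If $f_b(n)\neq0$, then $W(m+n)+b=p^k$ for a prime $p$, which necessarily lies in $[x-x^\theta,x+x^\theta]$. The majorant $\nu_b$ is built from the linear sieve.

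The next lemma collects \cite[Lemmas 7, 8, 11 and 23]{sal}. The lower bounds for $t$ that involve $\alpha^-$ are what allows $\beta>1/t$.

\begin{Lemma}\label{lem_sal}
For a suitable sieve level there is $\beta>1/t$, independent of $\eta$, such that the following hold for large $x$.
\begin{enumerate}
\item $\E_{n\in P}f_b(n)\geq\beta$ for every arithmetic progression $P\subset[N]$ with $|P|\geq\eta N$.
\item $\|\widehat{\nu_b}-\widehat{1_{[N]}}\|_\infty\leq\eta N$.
\item For every $\epsilon>0$ there is $\rho_0>0$, independent of $\eta$, such that each $\alpha\in\T$ satisfies either $|\widehat{\nu_b}(\alpha)|\leq N^{1-\rho_0}$ or
\[
|\widehat{\nu_b}(\alpha)|\ll\frac{q^{\epsilon-1/k}N}{1+N\|\alpha-a/q\|}\qquad\text{for some integers }1\leq a\leq q .
\]
\end{enumerate}
\end{Lemma}

We also use the following two results, which are \cite[Lemma 5]{sal} and \cite[Theorem 5.1]{pren}.

\begin{Lemma}\label{lem_dense}
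Let $\beta'>1/t$. There are $\eta_0,c_0>0$ such that the following holds for large $N$. If each of $g_1,\dots,g_t:[N]\to[0,1]$ has mean at least $\beta'$ on every arithmetic progression in $[N]$ with at least $\eta_0N$ terms, then $g_1*\dots*g_t(n)\geq c_0N^{t-1}$ for all integers $n\in[N/2,N]$.
\end{Lemma}

\begin{Lemma}\label{lem_model}
Let $\eta'>0$, let $\eta$ be small in terms of $\eta'$, and let $N$ be large. If $0\leq f\leq\nu$ on $[N]$ and $\|\widehat\nu-\widehat{1_{[N]}}\|_\infty\leq\eta N$, then there is $g:[N]\to[0,1]$ with $\|\widehat f-\widehat g\|_\infty\leq\eta'N$.
\end{Lemma}

\subsection{The large spectrum}

Put $\gamma=2k+1/8$. Fix $\epsilon>0$ with $\gamma(1/k-\epsilon)>2$, take $\rho_0$ from Lemma \ref{lem_sal}(3), and put $\rho=\rho_0/3$. By Lemma \ref{lem_sal}(2) we have $|\widehat{f_b}|\leq\sum_n\nu_b(n)\leq2N$. The next lemma is a simple case of an argument of Bourgain \cite[Section 4]{bourgain}.

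\begin{Lemma}\label{lem_restriction}
We have
\[
\int_{|\widehat{f_b}(\alpha)|\geq N^{1-\rho}}|\widehat{f_b}(\alpha)|^{t-1/2}\,d\alpha\ll N^{t-3/2}.
\]
\end{Lemma}

\begin{proof}
Let $N^{-\rho}\leq\omega\leq2$, and let $\alpha_1,\dots,\alpha_J$ be $1/N$-separated points at which $|\widehat{f_b}|\geq\omega N$. Choose $c_j$ of modulus one with $c_j\widehat{f_b}(\alpha_j)>0$. By the Cauchy--Schwarz inequality,
\[
(\omega NJ)^2\leq2N\sum_n\nu_b(n)\Big|\sum_jc_je(-n\alpha_j)\Big|^2\leq2N\sum_{i,j}|\widehat{\nu_b}(\alpha_i-\alpha_j)|.
\]
H\"older's inequality and Lemma \ref{lem_sal}(3) now give
\[
\omega^{2\gamma}\ll\frac1{J^2}\sum_{i,j}\Big(\frac{|\widehat{\nu_b}(\alpha_i-\alpha_j)|}{N}\Big)^\gamma
\ll N^{-\gamma\rho_0}+\frac1{J^2}\sum_{q\geq1}\sum_{a=1}^q\sum_{i,j}\frac{q^{\gamma(\epsilon-1/k)}}{(1+N\|\alpha_i-\alpha_j-a/q\|)^{\gamma}} .
\]
For fixed $q,a,j$, the sum over $i$ is $O(q^{\gamma(\epsilon-1/k)})$, since the points are separated. The sum over $a$ and $q$ then converges by the choice of $\epsilon$. Hence $\omega^{2\gamma}\ll N^{-\gamma\rho_0}+1/J$. As $\omega^2\geq N^{-2\rho_0/3}$, it follows that $J\ll\omega^{-2\gamma}$.

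Taking a maximal separated set, we see that the set where $|\widehat{f_b}|\geq\omega N$ has measure $O(\omega^{-2\gamma}/N)$. Since $t-1/2>2\gamma$, the lemma follows on summing over $\omega=2^hN^{-\rho}\leq2$.
\end{proof}

Given $b_1,\dots,b_t$, write $f_i=f_{b_i}$ and
\[
\fL=\{\alpha\in\T:|\widehat{f_i}(\alpha)|\geq N^{1-\rho}\text{ for all }i\},\qquad
G(n)=\int_\fL\widehat{f_1}(\alpha)\cdots\widehat{f_t}(\alpha)e(n\alpha)\,d\alpha .
\]
The function $G$ is real because $\fL=-\fL$.

\begin{Lemma}\label{lem_positive}
If $\eta$ is small enough and $x$ is large, then $G(n)\gg N^{t-1}$ for all integers $n\in[N/2,N]$.
\end{Lemma}

\begin{proof}
Choose $\beta'>1/t$ and $\lambda\in(0,1/4)$ with $\beta'<(1-2\lambda)\beta$, and take $\eta_0,c_0$ from Lemma \ref{lem_dense}. Let $\eta'$ be small in terms of these quantities, and let $\eta\leq\eta_0/2$ be small in terms of $\eta'$. By Lemmas \ref{lem_sal}(2) and \ref{lem_model} there are $g_i:[N]\to[0,1]$ with $\|\widehat{f_i}-\widehat{g_i}\|_\infty\leq\eta'N$.

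Let $P\subset[N]$ be a progression with difference $d>0$ and $M\geq\eta_0N$ terms. Put $h=\lceil\lambda M\rceil$, let $P_0$ consist of the first $M-h+1$ terms of $P$, and put $\psi=h^{-1}1_{P_0}*1_{\{0,d,\dots,(h-1)d\}}$. Then $0\leq\psi\leq1_P$, and $\psi=1$ on a progression with at least $(1-2\lambda)M\geq\eta N$ terms. Also $\int_\T|\widehat\psi|\leq\lambda^{-1/2}$, by the Cauchy--Schwarz inequality and Parseval's identity. So Lemma \ref{lem_sal}(1) gives
\[
\sum_{n\in P}g_i(n)\geq\sum_n\psi(n)f_i(n)-\lambda^{-1/2}\eta'N\geq(1-2\lambda)\beta M-\lambda^{-1/2}\eta'N\geq\beta'M .
\]
By Lemma \ref{lem_dense},
\begin{equation}\label{eq_model}
\int_\T\widehat{g_1}(\alpha)\cdots\widehat{g_t}(\alpha)e(n\alpha)\,d\alpha\geq c_0N^{t-1}\qquad(N/2\leq n\leq N).
\end{equation}

If $\alpha\notin\fL$, then $|\widehat{g_i}(\alpha)|\leq2\eta'N$ for some $i$. We apply Parseval's identity to two of the other factors, and find that $\T\setminus\fL$ contributes $O(\eta'N^{t-1})$ to \eqref{eq_model}.

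Let $\Phi$ be the pointwise maximum of all the $|\widehat{f_i}|$ and $|\widehat{g_i}|$. By Lemma \ref{lem_restriction} and Parseval's identity, $\int_\fL\Phi^{t-1/2}\ll N^{t-3/2}$. We replace the $\widehat{g_i}$ by the $\widehat{f_i}$ one at a time and use $|\widehat{f_i}-\widehat{g_i}|\leq(2\eta'N\Phi)^{1/2}$. This gives
\[
\int_\fL\big|\widehat{f_1}\cdots\widehat{f_t}-\widehat{g_1}\cdots\widehat{g_t}\big|\ll(\eta'N)^{1/2}\int_\fL\Phi^{t-1/2}\ll(\eta')^{1/2}N^{t-1}.
\]
Hence $G(n)\geq\frac12c_0N^{t-1}$ if $\eta'$ is small enough.
\end{proof}

\subsection{Proof of Lemma \ref{lem_transference}}

Fix $\eta$ as in Lemma \ref{lem_positive}. By the pigeonhole principle, $\cS$ contains a set $u_0+W\cA$ with $\cA\subset\Z$ and $|\cA|\geq|\cS|/W\gg Nx^{-\rho}$. We may take $u_0\in\cS$, and then $n-2u_0\equiv t\pmod{R_k}$. Since $t\geq3k$, every integer congruent to $t$ modulo $R_k$ is a sum of $t$ unit $k$th powers modulo $W$, by \cite[Lemma 10]{sal}. So we can choose $b_1,\dots,b_t$ such that
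\[
n_1=\frac{n-2u_0-b_1-\dots-b_t}{W}-tm
\]
is an integer. Let $a,a'\in\cA$. By \eqref{eq_sizes} and the assumption on $n$,
\[
\frac{n_1-a-a'}{N}=\frac{(1-\xi)t}{t+1}+o(1)\qquad\text{for some }\xi\in[0,1/3].
\]
As $t\geq9$, it follows that $n_1-a-a'\in[N/2,N]$.

Now
\begin{equation}\label{eq_count}
\sum_{a,a'\in\cA}f_1*\dots*f_t(n_1-a-a')=\int_\T\widehat{f_1}(\alpha)\cdots\widehat{f_t}(\alpha)\,\widehat{1_\cA}(\alpha)^2e(n_1\alpha)\,d\alpha .
\end{equation}
By Lemma \ref{lem_positive}, the contribution of $\fL$ is
\[
\sum_{a,a'\in\cA}G(n_1-a-a')\gg N^{t-1}|\cA|^2\gg x^{-\rho}N^t|\cA| .
\]
By Parseval's identity, the contribution of $\T\setminus\fL$ is $O(N^{t-\rho}|\cA|)$. This is of smaller order, because $N\geq x^{5/4}$. So \eqref{eq_count} is positive, and any non-zero term on its left side gives the required representation, with $u=u_0+Wa$ and $v=u_0+Wa'$. \qed

\section{Proof of the main theorems}\label{sec_proof}

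\subsection{Key lemmas}

The three lemmas below are proved in Sections \ref{sec_kakeya}, \ref{sec_primes} and \ref{sec_linear}. Only the first is conditional. We keep the notation \eqref{eq_def}.

\begin{Lemma}[Passage to the derivative]\label{lem_derivative}
Assume Conjecture \ref{conj}. Let $F\in\Z[X_1,\dots,X_r]$ have degree $k\geq2$, and let $\epsilon>0$. There is an integer $L\geq2$ such that
\[
\max_{1\leq l\leq L}|\{F(\ba+l\by):\by\in\cY\}|\gg x^{-\epsilon}|\{\nabla F(\ba)\cdot\by:\by\in\cY\}|
\]
for all $\ba\in\Z^r\cap[-2x,2x]^r$ and all $\cY\subset\Z^r\cap[-2x,2x]^r$.
\end{Lemma}

\begin{Lemma}[Progressions of primes]\label{lem_gt}
Let $(\theta,\alpha^-)$ be admissible, and let $L\geq2$. For large $x$ there are $\gg H^2(\log x)^{-L-3}$ pairs of integers $(a,y)$ with $a,a+y,\dots,a+Ly\in\cP$.
\end{Lemma}

\begin{Lemma}[Linear forms]\label{lem_linear}
Let $0<\epsilon<(2\theta-1)/4$, let $x$ be large, and let $B\subset\cP$ satisfy $|B|\geq Hx^{-\epsilon}$. Then there are $a_1,\dots,a_r\in B$ with the following property. If $Y_1,\dots,Y_r$ are sets of integers in $[-2H,2H]$, each with at least $Hx^{-\epsilon}$ elements, then
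\[
|\{a_1^{k-1}y_1+\dots+a_r^{k-1}y_r:y_i\in Y_i\}|\geq x^{k-1+\theta-2k^2\epsilon}.
\]
\end{Lemma}

\subsection{Conclusion}

\begin{proof}[Proof of Lemma \ref{lem_many}]
Let $\epsilon>0$ be small, and take $L$ from Lemma \ref{lem_derivative} for $F=X_1^k+\dots+X_r^k$. For $a\in\cP$ put
\[
Y(a)=\{y\in\Z:a+ly\in\cP\text{ for }1\leq l\leq L\}\subset[-H,H].
\]
Let $B$ be the set of $a\in\cP$ with $|Y(a)|\geq Hx^{-\epsilon}$. By Lemma \ref{lem_gt},
\[
H^2(\log x)^{-L-3}\ll\sum_{a\in\cP}|Y(a)|\ll H|B|+H^2x^{-\epsilon},
\]
so $|B|\geq Hx^{-\epsilon}$. Take $\ba=(a_1,\dots,a_r)$ from Lemma \ref{lem_linear}, and put $\cY=Y(a_1)\times\dots\times Y(a_r)$. Then $\nabla F(\ba)\cdot\by=k\sum_ia_i^{k-1}y_i$ takes at least $x^{k-1+\theta-2k^2\epsilon}$ values on $\cY$. By Lemma \ref{lem_derivative}, for some $l\in[L]$ the expression $F(\ba+l\by)$ takes $\gg x^{k-1+\theta-(2k^2+1)\epsilon}$ values on $\cY$. Each of them is a sum of $r$ $k$th powers of elements of $\cP$. Since $\epsilon$ was arbitrary, the lemma follows.
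\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $t=s-2r$. By \eqref{eq_s}, Lemma \ref{lem_transference} applies to this $t$; let $\rho$ be the constant it gives. Let $\cS$ be the set of sums of $r$ $k$th powers of elements of $\cP$. By Lemma \ref{lem_many}, $|\cS|\geq x^{k-1+\theta-\rho}$.

Let $u,v\in\cS$. Every large prime $p$ satisfies $p^k\equiv1\pmod{R_k}$, so $n-u-v\equiv t\pmod{R_k}$. Since $n=sx^k$, we also have
\begin{equation}\label{eq_range}
0\leq tx^k-(n-u-v)=u+v-2rx^k\leq2r\big((x+H)^k-x^k\big)=\Big(\frac k4+o(1)\Big)x^{k-1+\theta}.
\end{equation}
Lemma \ref{lem_transference} now gives the representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_uncond}]
Take $t$ and $\rho$ as in the previous proof. Let $B$ be the set of $p\in\cP$ with $p\equiv1\pmod{R_k}$, so that $|B|\gg H/\log x$ by \eqref{eq_primes}. We apply Lemma \ref{lem_linear} with a small $\epsilon$ and with $Y_i=B-\lfloor x\rfloor$ for each $i$. This gives $a_1,\dots,a_r\in B$ such that
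\[
\cS=\{a_1^{k-1}q_1+\dots+a_r^{k-1}q_r:q_i\in B\}
\]
has at least $x^{k-1+\theta-\rho}$ elements. Each of them is congruent to $r$ modulo $R_k$, and \eqref{eq_range} still holds. So Lemma \ref{lem_transference} applies again.
\end{proof}

\section{Polynomial progressions}\label{sec_kakeya}

In this section we assume Conjecture \ref{conj}. It then also holds for finite sets $A,D\subset\Z^h$, with the same $T$ and $c$. Indeed, for large $M$ the homomorphism $(v_i)\mapsto\sum_iv_iM^i$ is injective on $A$ and on $D$.

We first extend the conjecture from linear to polynomial progressions. The device is the standard linearisation of a polynomial by its companion pencil.

\begin{Lemma}\label{lem_poly}
Let $h\in\N$ and $\epsilon>0$. There is $T\geq2$ with the following property. Let $K\in\N$, and let $\mathcal{Q}\subset\Z[z]$ be a set of polynomials of degree at most $h$ with coefficients in $[-K,K]$. If the coefficient of $z^h$ takes $\Delta$ different values on $\mathcal{Q}$, then
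\[
\max_{j\in[T]}|\{q(j):q\in\mathcal{Q}\}|\gg\Delta K^{-\epsilon}.
\]
\end{Lemma}

\begin{proof}
Take $T\geq2$ from Conjecture \ref{conj} with $\epsilon/h$ in place of $\epsilon$, and let $S$ denote the maximum in the statement. We may assume that $|\mathcal{Q}|=\Delta\geq1$, so that $q\in\mathcal{Q}$ is determined by its coefficient of $z^h$. Write $q(z)=q(0)+zq^*(z)$.

Let $\mathcal{U}$ be the set of the $K^{h-1}$ polynomials $u_0+u_1z+\dots+u_{h-2}z^{h-2}$ with all $u_i\in[K]$; when $h=1$ this means $\mathcal{U}=\{0\}$. For $q\in\mathcal{Q}$, $u\in\mathcal{U}$ and $j\in[T]$ put
\[
v_{q,u,j}(z)=q(0)+zu(z)+j\big(q^*(z)-u(z)\big).
\]
Let $A$ be the set of all these polynomials. They have degree at most $h-1$, so we may regard $A$ as a subset of $\Z^h$.

As $j$ varies, $v_{q,u,j}$ runs through an arithmetic progression with difference $q^*-u$. The coefficient of $z^{h-1}$ in this difference determines $q$, and the other coefficients then determine $u$. So there are $\Delta K^{h-1}\leq3K^h$ different differences, and Conjecture \ref{conj} gives
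\[
|A|\gg\Delta K^{h-1-\epsilon}.
\]

On the other hand, evaluating at $z=j$ gives $v_{q,u,j}(j)=q(j)$. For fixed $j$, the polynomial $v_{q,u,j}$ is determined by this value together with its $h-1$ non-constant coefficients, each of which is $O(K)$. Hence $|A|\ll SK^{h-1}$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_derivative}]
Take $T$ from Lemma \ref{lem_poly}, with $h=k-1$ and with $\epsilon/k$ in place of $\epsilon$, and put $L=T!$. Expand
\[
F(\ba+l\by)-F(\ba)=\sum_{i=1}^kc_i(\by)l^i .
\]
Here the $c_i(\by)$ are integers of size $O(x^k)$, and $c_1(\by)=\nabla F(\ba)\cdot\by$. The polynomial
\[
q_\by(z)=\sum_{i=1}^kc_i(\by)L^iz^{k-i}
\]
has degree at most $k-1$, and its coefficient of $z^{k-1}$ is $L\,\nabla F(\ba)\cdot\by$. For $j\in[T]$ the number $L/j$ lies in $[L]$, and
\[
q_\by(j)=j^k\big(F(\ba+(L/j)\by)-F(\ba)\big).
\]
The result follows from Lemma \ref{lem_poly} with $\mathcal{Q}=\{q_\by:\by\in\cY\}$ and $K\ll x^k$.
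\end{proof}

\section{Progressions of primes in short intervals}\label{sec_primes}

Lemma \ref{lem_gt} is the Green--Tao theorem for a short interval. The usual proof applies, because the sieve estimate on which it rests does not depend on where the interval lies. We recall the two inputs.

Let $w\to\infty$ sufficiently slowly, and put $W_0=\prod_{p\leq w}p\leq\log x$. Let $E=x^\delta$ with $\delta>0$ fixed, and define
\[
\lambda(u)=\frac{\phi(W_0)}{W_0\log E}\Big(\sum_{\substack{d\mid W_0u+1\\ d\leq E}}\mu(d)\log\frac Ed\Big)^2 .
\]
The first input is \cite[Proposition 9.5]{gt}. Let $\psi_1,\dots,\psi_h$ be fixed non-zero integral linear forms, no two of them proportional, and let $e_1,\dots,e_h$ be arbitrary integers. Then
\begin{equation}\label{eq_gy}
\E_{\mathbf{u}\in\mathcal{B}}\prod_{i=1}^h\lambda(\psi_i(\mathbf{u})+e_i)=1+o(1)
\end{equation}
uniformly over the $e_i$ and over all boxes $\mathcal{B}$ whose sides have length at least $E^{10h}$.

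The second input is the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite{cfz}. It provides a finite list of systems $(\psi_i)$ as above, depending only on $L$, with the following property. Let $M\to\infty$ through primes, and let $0\leq f\leq\nu$ on $\Z/M\Z$. If $\E f\gg1$, and $\E\prod_i\nu(\psi_i)=1+o(1)$ for each system in the list, then
\begin{equation}\label{eq_sz}
\E_{u,d\in\Z/M\Z}f(u)f(u+d)\cdots f(u+Ld)\gg1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_gt}]
Take $\delta$ small in terms of $L$. Choose a prime $M\in[H/(3W_0),H/W_0]$, and a set $J$ of $M$ consecutive integers with $W_0J+1\subset[x,x+H]$. We identify $J$ with $\Z/M\Z$, and let $\nu$ be the restriction of $\lambda$ to $J$.

To verify the condition on $\nu$, fix a system from the list and a large integer $Q$. Cut the range of each variable into $Q$ almost equal intervals. On all but a proportion $O(1/Q)$ of the resulting boxes, the representative in $J$ of each $\psi_i$ is $\psi_i$ plus a constant. On these boxes \eqref{eq_gy} applies. On each remaining box, each $\psi_i$ needs at most two constants, so the average there is $O(1)$ by \eqref{eq_gy}. As $Q$ is arbitrary, $\E\prod_i\nu(\psi_i)=1+o(1)$.

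Put $f(u)=\nu(u)$ if $u$ lies in the first third of $J$ and $W_0u+1$ is prime, and $f(u)=0$ otherwise. The non-zero values of $f$ are all equal to $W_0^{-1}\phi(W_0)\log E\leq\log x$. So $\E f\gg1$ by \eqref{eq_primes}. By \eqref{eq_sz}, the support of $f$ contains $\gg M^2(\log x)^{-L-1}$ progressions modulo $M$ of length $L+1$. These are progressions in $\Z$, because the support lies in an interval of length $M/3$. The map $u\mapsto W_0u+1$ sends them to distinct progressions in $\cP$, and $M\gg H/\log x$.
\end{proof}

\section{Linear forms}\label{sec_linear}

In this section we prove Lemma \ref{lem_linear}. The points $a_i$ will lie on two arithmetic progressions with a common first term $a$. This makes the linear form triangular with respect to the powers of $a$.

\subsection{Choice of the points}

Put $R=\lceil6kx^\epsilon\rceil$ and $Z=\lfloor H/R\rfloor$. Our assumption on $\epsilon$ gives $Z^2\geq x$.

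For each $z\in[Z]$, the integers of $[x,x+H]$ can be partitioned into at most $(H+1)/R+z\leq3H/R$ progressions with difference $z$ and at most $R$ terms. From each progression, discard its $k-1$ largest elements of $B$, or all of them if there are fewer. This discards at most $3kH/R\leq|B|/2$ elements. For each remaining $a\in B$ there are distinct $l_1,\dots,l_{k-1}\in[R]$ with
\begin{equation}\label{eq_pattern}
a+l_1z,\ \dots,\ a+l_{k-1}z\in B .
\end{equation}
Averaging over $z$, we find $a\in B$ and a set $\cZ\subset[Z]$ with $|\cZ|\geq Z/2$ such that \eqref{eq_pattern} can be arranged for every $z\in\cZ$. We fix this $a$, which is a prime of size $x$ and exceeds $Z$.

By the divisor bound, the congruence $zw'\equiv z'w\pmod a$ has $\ll x^\epsilon Z^2(Z^2/a+1)\ll x^{\epsilon-1}Z^4$ solutions in $[Z]$. So, by the Cauchy--Schwarz inequality, the ratios $w/z$ with $z,w\in\cZ$ occupy $\gg x^{1-\epsilon}$ classes modulo $a$.

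Call a class $\sigma$ modulo $a$ \emph{bad} if $U+\sigma^jV\equiv0\pmod a$ for some $j\in[k-1]$ and some integers $U,V$ with $0<\max(|U|,|V|)\leq x/H$. This forces $a\nmid V$, so each triple $(j,U,V)$ accounts for at most $j$ classes. The number of bad classes is therefore $O(x^{2-2\theta})=o(x^{1-\epsilon})$. Hence we can choose $z,w\in\cZ$ such that $w/z$ is not bad.

For $j\in[k-1]$, the lattice
\[
\Lambda_j=\{(U,V)\in\Z^2:z^jU+w^jV\equiv0\ (\mathrm{mod}\ a)\}
\]
has determinant $a$. Its successive minima in the supremum norm satisfy $\mu_2\geq\mu_1>x/H$ and $\mu_1\mu_2\gg a$. So for $K\geq H$, the number of points of any coset of $\Lambda_j$ in $[-K,K]^2$ is
\begin{equation}\label{eq_lattice}
\ll\Big(1+\frac K{\mu_1}\Big)\Big(1+\frac K{\mu_2}\Big)\ll1+\frac{KH}x+\frac{K^2}x\ll\frac{K^2}x .
\end{equation}

Let $l_i$ and $l_i'$ be the integers in \eqref{eq_pattern} for $z$ and for $w$ respectively. We take $a_1,\dots,a_r$ to be the $2k-1$ numbers
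\[
a,\qquad a+l_1z,\dots,a+l_{k-1}z,\qquad a+l_1'w,\dots,a+l_{k-1}'w .
\]

\subsection{Counting representations}

Fix an integer $n$, and consider the solutions of
\begin{equation}\label{eq_linear}
n=a^{k-1}y_0+\sum_{i=1}^{k-1}(a+l_iz)^{k-1}y_i+\sum_{i=1}^{k-1}(a+l_i'w)^{k-1}y_i'
\end{equation}
in integers from $[-2H,2H]$. Let $U_0$ be the sum of all the variables, and for $j\in[k-1]$ put
\[
U_j=\sum_{i=1}^{k-1}l_i^jy_i,\qquad V_j=\sum_{i=1}^{k-1}(l_i')^jy_i' .
\]
These integers determine the solution, since the Vandermonde matrices $(l_i^j)$ and $((l_i')^j)$ are invertible. For $j\geq1$ they are at most $K=2kR^kH$ in absolute value. By the binomial theorem, \eqref{eq_linear} becomes
\[
n=a^{k-1}U_0+\sum_{j=1}^{k-1}\binom{k-1}ja^{k-1-j}\big(z^jU_j+w^jV_j\big).
\]

We choose the pairs $(U_j,V_j)$ in the order $j=k-1,k-2,\dots,1$. The binomial coefficients are coprime to $a$. So, once the pairs with larger index are known, reducing the equation modulo $a^{k-j}$ determines $z^jU_j+w^jV_j$ modulo $a$. By \eqref{eq_lattice}, this leaves $O(K^2/x)$ choices for $(U_j,V_j)$. At the end $U_0$ is determined. Thus \eqref{eq_linear} has
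\[
\ll(K^2/x)^{k-1}\ll H^{2k-2}x^{1-k+2k(k-1)\epsilon}
\]
solutions, uniformly in $n$.

The set $Y_1\times\dots\times Y_r$ has at least $H^{2k-1}x^{-(2k-1)\epsilon}$ elements. The linear form therefore takes $\gg Hx^{k-1-(2k^2-1)\epsilon}$ values on it. This proves Lemma \ref{lem_linear}, and completes the proofs of Theorems \ref{thm_main} and \ref{thm_uncond}. \qed

\end{document}
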